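\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{MFG systems with large discount \\ select entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discounted Mean Field Game systems with congestion and small or zero noise. Their formal limit for large discount is a scalar conservation law, possibly nonlocal, which in general has infinitely many weak solutions. We assume Lions' monotonicity condition on the Hamiltonian, and no monotonicity on the nonlocal coupling. We prove that the game has a unique equilibrium when the discount is large, and that this equilibrium converges to the Kruzhkov entropy solution, with a rate and in any dimension, if the viscosity vanishes either faster or more slowly than the inverse of the discount. The constant in Lions' condition is sharp: beyond it, equilibria can converge to non-entropic shocks.
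\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour, as $\lambda\to\infty$, of the Mean Field Game (MFG) system
\begin{equation}\label{MFG}\tag{${\rm MFG}_\lambda$}
\begin{cases}
-\partial_t u_\lambda-\nu\Delta u_\lambda+\frac1\lambda H(\lambda Du_\lambda,x,m_\lambda)+\lambda u_\lambda=F(x,m_\lambda(t)), & x\in\T^n,\ t>0,\\
\partial_t m_\lambda-\nu\Delta m_\lambda-\dv\big(m_\lambda D_pH(\lambda Du_\lambda,x,m_\lambda)\big)=0, & x\in\T^n,\ t>0,\\
m_\lambda(x,0)=m_0(x), & x\in\T^n,
\end{cases}
\end{equation}
where $\T^n=\R^n/\mathbb Z^n$, $\lambda\ge1$ and $0\le\nu\le1$. Following \cite{LL,HMC}, its solutions are the Nash equilibria of a population in which each player steers $\dd X_t=\alpha_t\dd t+\sqrt{2\nu}\dd B_t$ and pays
\[
\mathbb E\int_0^\infty e^{-\lambda t}\Big(\frac1\lambda\,\mathsf L\big(\alpha_t,X_t,m_\lambda(X_t,t)\big)+F(X_t,m_\lambda(t))\Big)\dd t,
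\qquad \mathsf L(\alpha,x,m)=\sup_p\{-\alpha\cdot p-H(p,x,m)\}.
\]
The coupling $F$ is a smooth nonlocal function of the distribution. The Lagrangian depends on the density at the position of the player, so that it accounts for congestion. If $\lambda\to\infty$ and $\nu\to0$, then formally $\lambda u_\lambda\to F$, and one is left with the agent-based model
\begin{equation}\label{CL}\tag{${\rm MF}_\infty$}
\partial_t\rho-\dv\big(\rho\,D_pH(D_xF(x,\rho(t)),x,\rho)\big)=0,\qquad x\in\T^n,\ t>0 .
\end{equation}

For Hamiltonians that do not depend on the density, this limit was justified by Bardi and Cardaliaguet \cite{BC}; see \cite{BLL,DHL} for related models. In that case, and with $\nu=1$, Cirant and Continelli \cite{CC} obtained a rate of convergence and proved that the game has a unique solution for large $\lambda$, with no monotonicity assumption. Their limit is a well-posed McKean--Vlasov equation, and the game inherits uniqueness from it. They asked what happens when the agent-based model has several solutions: can the game still have only one, and which solution does it then select? The convergence results have since been extended to games of controls \cite{GMR}, again with nonlocal dependence on the population, and the effect of the discount on monotonicity is studied in \cite{CDLM}.

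We answer the two questions for models with congestion, where the limit loses uniqueness even for smooth data. Indeed \eqref{CL} is a scalar conservation law with nonlinear flux. It includes the Lighthill--Whitham--Richards (LWR) traffic model, more generally the laws $\partial_t\rho+\dv(\rho V(x,\rho))=0$, and aggregation equations with nonlinear mobility (Remark \ref{examples}). Shocks form, and weak solutions are not unique. One usually restores uniqueness by imposing Kruzhkov's entropy inequalities \cite{Kr}, but nothing in the definition of a Nash equilibrium refers to them. Our structural assumption is the condition introduced by Lions \cite{Lions} to obtain uniqueness in games with congestion:
\begin{equation}\label{lions}
\partial_mH<0,\qquad m\,\partial_mD_pH\otimes\partial_mD_pH\le\vartheta\,(-\partial_mH)\,D^2_{pp}H\quad\text{with }\vartheta<4 .
\end{equation}
The results are summarized below; the precise statements are Theorems \ref{uniq}, \ref{select} and \ref{sharp}.

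\begin{thm*}
Let (F1) and (H1)--(H3) of Section \ref{prelim} hold.
\begin{itemize}
\item[(a)] There is $\Lambda$, independent of $\nu$ and $m_0$, such that \eqref{MFG} has exactly one equilibrium $m_\lambda$ for every $\lambda\ge\Lambda$.
\item[(b)] If $m_0\in L^\infty\cap BV$ and $\rho$ is the entropy solution of \eqref{CL} starting from $m_0$, then for all $T>0$
\[
\int_0^T\|m_\lambda(t)-\rho(t)\|_{L^1}\dd t\le C_T\Big(\lambda^{-1/4}+\nu^{1/3}+\min\{\lambda\nu,(\lambda\nu)^{-1}\}^{1/5}\Big).
\]
\end{itemize}
Moreover, for every $\vartheta>4$ there is a game that satisfies all the other assumptions, and has equilibria converging in $L^1$ to a weak solution of \eqref{CL} which is not an entropy solution.
\end{thm*}

The case $\nu=0$ is included, with rate $\lambda^{-1/4}$. Hence the selection is not an effect of noise: deterministic players who look ahead for a time of order $1/\lambda$ produce only admissible shocks. The flux need not be convex, vacuum is allowed, and the game need not be potential. As $F$ is not monotone, the system as a whole does not satisfy the Lasry--Lions condition.

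The idea that the LWR model is the myopic limit of a MFG is due to Huang, Di, Du and Chen \cite{HDDC}, who identify the LWR speed as the limit of the optimal speed when the planning horizon shrinks to zero. To our knowledge, no convergence result valid after the formation of shocks was available, even for $n=1$. A result in a similar spirit is that of Gigli and Otto \cite{GO}, where a minimizing movement scheme selects the entropy solution of the Burgers equation. Entropy solutions also appear when one selects among several equilibria of a MFG, as in \cite{DFT}. That is a different problem, in which the conservation law is the master equation.

The mechanism behind (b) is easiest to see for $\nu=0$, $F=0$, $H=H(p,m)$ and smooth solutions. Write $J(p,m)=-mD_pH(p,m)$ and $j=J(\lambda Du,m)$. We introduce a second density $r$, defined by
\[
\lambda^2u(x,t)=-H(0,r(x,t)).
\]
It is the density of a uniform crowd in which a player would have the same value as at $(x,t)$. If $\eta$ is convex and $q'=\eta'\,\partial_mJ(0,\cdot)$, the two equations of the system give
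\begin{equation}\label{formal}
\partial_t\big[\eta(r)+\eta'(r)(m-r)\big]+\dv\big[q(r)+\eta'(r)(j-J(0,r))\big]
=-\frac{\lambda\,\eta''(r)}{|\partial_mH(0,r)|}\,\cD(\lambda Du,m;0,r).
\end{equation}
Here $\cD$, defined in \eqref{D}, is the quantity that appears in the Lasry--Lions uniqueness proof, and \eqref{lions} makes it nonnegative. So one monotonicity condition yields all the entropy inequalities, and it also forces $m-r\to0$. It plays the role that the subcharacteristic condition has for hyperbolic relaxation systems \cite{CLL}. We prove a version of \eqref{formal} for weak solutions of the full system (Propositions \ref{energy} and \ref{entropy}), and conclude by the doubling of variables in the quantitative form of Kuznetsov \cite{Ku} and Bouchut and Perthame \cite{BP}. The coupling $F$ is handled through its discounted average over future times, as suggested by the representation formula in \cite{CC}.

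Some cases remain open. Estimate (b) gives convergence when $\nu\to0$ and $\lambda\nu$ tends to $0$ or to $\infty$. We do not know what is selected when $\lambda\nu$ has a finite positive limit. We require $H$ to be uniformly convex in $p$, so the congestion factor must level off at some arbitrarily high density. Finally, we do not claim that the exponents in (b) are optimal.

\section{Assumptions and preliminary results}\label{prelim}

We set $Q=\T^n\times(0,\infty)$, $Q_T=\T^n\times(0,T)$ and $L^q_\lambda=L^q(Q;e^{-\lambda t}\dd x\dd t)$. The norm of $L^q(\T^n)$ is $\|\cdot\|_q$. When no domain is shown, $\int$ is over $\T^n$ and $\iint$ is over $Q$. The norm $\|\varphi\|_{C^l}$ is the sum of the sup norms of the partial derivatives of order at most $l$. On probability measures we use the distance
\[
\sd(m,\tilde m)=\sup\Big\{\int\varphi\dd(m-\tilde m):\ \|\varphi\|_{C^2}\le1\Big\},
\]
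which metrizes weak convergence and is bounded by $\|m-\tilde m\|_1$. The datum $m_0$ is always a probability density in $L^2(\T^n)$.

The Hamiltonian $H(p,x,m)$ is smooth on $\R^n\times\T^n\times[0,\infty)$, and we write
\[
J(p,x,m)=-mD_pH(p,x,m).
\]
We suppose that, for some $C_o,L\ge1$ and $\vartheta\in(0,4)$, the following conditions hold.
\begin{itemize}
\item[(F1)] $\|F(\cdot,m)\|_{C^4}\le L$ and $\|F(\cdot,m)-F(\cdot,\tilde m)\|_{C^4}\le L\,\sd(m,\tilde m)$ for all probability measures $m,\tilde m$.
\item[(H1)] $C_o^{-1}I\le D^2_{pp}H\le C_oI$ and $m|\partial_mD_pH|\le C_o(1+|p|)$.
\item[(H2)] On the set $\{|p|\le L\}$, the constant $C_o$ bounds $|H(p,x,0)|$, the first and second derivatives of $H$, and $|D_{(p,x)}\partial_mJ|$.
\item[(H3)] $\partial_mH\le-C_o^{-1}$ and $m\,\partial_mD_pH\otimes\partial_mD_pH\le\vartheta(-\partial_mH)D^2_{pp}H$.
\end{itemize}
Unless we say otherwise, $c$ and $C$ are positive constants depending only on $n,C_o,L,\vartheta$. Taylor's formula gives
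\begin{equation}\label{growth}
\begin{gathered}
c|p|^2-C(1+m)\le H\le C(1+|p|^2),\qquad p\cdot D_pH-H\ge c(|p|^2+m)-C,\\
|D_pH|+|\partial_mJ|\le C(1+|p|).
\end{gathered}
\end{equation}

\begin{rem}[Examples]\label{examples}
Condition (F1) holds for $F(x,m)=F_0(x)+K*m(x)$ with arbitrary smooth $F_0$ and $K$. The basic congestion Hamiltonian is
\begin{equation}\label{cong}
H=\frac{|p-p_0|^2}{2g(m)}-\kappa m,\qquad p_0\in\R^n,\quad\kappa>0,
\end{equation}
with $g>0$ smooth, $g,g',g''$ bounded, and $0\le mg'\le ag$. It satisfies (H1) and (H2). Since $m|\partial_mD_pH|^2\le a g'|p-p_0|^2/g^3$, the inequalities in (H3) hold with $\vartheta=2a$. So any $a<2$ and any $\kappa>0$ are allowed. For $p_0=0$ the limit is $\partial_t\rho=\dv\big(\frac{\rho}{g(\rho)}D_xF(x,\rho(t))\big)$.

Next, let $V(x,m)$ be any smooth vector field that is independent of $m$ for large $m$, and take
\[
F=0,\qquad H=\frac{|p|^2}{2g(m)}-V(x,m)\cdot p-\kappa m,\qquad g(m)=\frac{1+2m}{1+m}.
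\]
Then $mg'\le g/3$. Hence $m|\partial_mD_pH|^2\le\frac23g'|p|^2/g^3+C_V$ and $-\partial_mH\ge\frac14g'|p|^2/g^2+\kappa-C_V$. For large $\kappa$ all the assumptions hold with $\vartheta=3$, and the limit is $\partial_t\rho+\dv(\rho V(x,\rho))=0$.
\end{rem}

\begin{lemma}\label{mono}
For each $x$, the quantity
\begin{equation}\label{D}
\cD(p,m;p',m')=-\big(H(p,x,m)-H(p',x,m')\big)(m-m')-\big(J(p,x,m)-J(p',x,m')\big)\cdot(p-p')
\end{equation}
satisfies $\cD\ge c\big(|m-m'|^2+(m+m')|p-p'|^2\big)$.
\end{lemma}

\begin{proof}
Let $\mu=m-m'$, $\pi=p-p'$ and $(p_s,m_s)=(p',m')+s(\pi,\mu)$. With derivatives evaluated at $(p_s,x,m_s)$,
\[
\cD=\int_0^1\big(-\partial_mH\,\mu^2+m_s\,\mu\,\partial_mD_pH\cdot\pi+m_sD^2_{pp}H\pi\cdot\pi\big)\dd s .
\]
By (H3), the modulus of the middle term is at most $\sqrt\vartheta/2$ times the sum of the other two.
\end{proof}

Since $\nu$ may vanish and $m_0$ may be discontinuous, we need weak solutions. We adapt the notion of \cite{CGPT}. A \emph{flow} is a pair $(m,j)$ with $0\le m\in L^2_\lambda$ and $|j|^2/m\in L^1_\lambda$ (so $j=0$ where $m=0$), such that
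\begin{equation}\label{FP}
\int m_0\phi(\cdot,0)+\iint m(\partial_t\phi+\nu\Delta\phi)+j\cdot D\phi=0\qquad\forall\phi\in C^\infty_c(\T^n\times[0,\infty)).
\end{equation}
By density it is enough that $\partial_t\phi$ and $D^2\phi$ be continuous. Each $m(t)$ is a probability measure, and
\begin{equation}\label{timereg}
\sd(m(t),m(t'))\le\int_t^{t'}(\nu+\|j(s)\|_1)\dd s,\qquad t\le t'.
\end{equation}
Let $\cL=\partial_t+\nu\Delta-\lambda$. A \emph{subsolution} is a pair $(w,G)$ with $w$ bounded below, $w,Dw\in L^2_\lambda$, $G\in L^1_\lambda$, and
\[
\cL w\ge G\ge c_0|Dw|^2-f\quad\text{in the sense of distributions in }Q,
\]
for some $c_0>0$ and $0\le f\in L^2_\lambda$.

Fix a smooth probability kernel $\zeta$ with compact support in $\{|y|<1,\ 0<\tau<1\}$. Put $\zeta_\delta=\delta^{-n-1}\zeta(\cdot/\delta)$ and
\[
w_\delta(x,t)=\int_{\R^{n+1}}\zeta_\delta(y,\tau)\,w(x+y,t+\tau)\dd y\dd\tau .
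\]
The same notation is used for other functions. For a subsolution, $w_\delta$ is smooth up to $t=0$ and $e^{-\lambda t}\|w_\delta(t)\|_\infty\to0$ as $t\to\infty$. By Jensen's inequality, $\cL w_\delta\ge G_\delta\ge c_0|Dw_\delta|^2-f_\delta$. Duhamel's formula for $w_\delta$ gives in the limit
\begin{equation}\label{duhamel}
w(t)\le\int_0^\infty e^{-\lambda\tau}e^{\nu\tau\Delta}f(t+\tau)\dd\tau\qquad\text{for a.e. }t.
\end{equation}
Thus $w\in L^\infty(0,1;L^2)$. For smooth $\varphi\ge0$, the map $t\mapsto\int w(t)\varphi$ is the sum of a monotone function and an absolutely continuous one. Hence $w(t)$ has an essential weak limit $w(0^+)$ in $L^2$ as $t\downarrow0$, and $w_\delta(0)\rightharpoonup w(0^+)$.

\begin{lemma}\label{duality}
Let $(m,j)$ be a flow and $(w,G)$ a subsolution. Then $mG$ and $m|Dw|^2$ belong to $L^1_\lambda$, and
\begin{equation}\label{cross}
\int w(0^+)m_0+\iint e^{-\lambda t}(mG+j\cdot Dw)\le0 .
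\end{equation}
If equality holds, then as $\delta\to0$
\begin{equation}\label{strong}
m|Dw_\delta-Dw|^2\to0,\qquad j\cdot Dw_\delta\to j\cdot Dw,\qquad m\cL w_\delta\to mG\qquad\text{in }L^1_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{FP} with $e^{-\lambda t}w_\delta$, cut off at large times, gives
\[
\int w_\delta(0)m_0+\iint e^{-\lambda t}(m\cL w_\delta+j\cdot Dw_\delta)=0.
\]
Set
\[
Z^\delta=m\cL w_\delta+j\cdot Dw_\delta+mf_\delta+\frac{|j|^2}{2c_0m},\qquad Z=mG+j\cdot Dw+mf+\frac{|j|^2}{2c_0m}.
\]
Then $Z^\delta\ge\frac{c_0}2m|Dw_\delta|^2$ and $\liminf Z^\delta\ge Z\ge\frac{c_0}2m|Dw|^2$ a.e. Also $mf_\delta\to mf$ in $L^1_\lambda$. Fatou's lemma gives the integrability statement and \eqref{cross}.

Equality in \eqref{cross} means that $\iint e^{-\lambda t}Z^\delta\to\iint e^{-\lambda t}Z$. Since $(Z-Z^\delta)_+\to0$ in $L^1_\lambda$ by dominated convergence, we get $Z^\delta\to Z$ in $L^1_\lambda$. So $m|Dw_\delta|^2$ is equi-integrable. This proves the first limit in \eqref{strong}, and the other two follow.
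\end{proof}

From now on we omit the subscript $\lambda$ on solutions.

\begin{defn}\label{weak}
Given $(u,m)$, let $U=\lambda u$, $j=J(DU,x,m)$ and $G=H(DU,x,m)-\lambda F(x,m(t))$. We call $(u,m)$ a \emph{weak solution} of \eqref{MFG} if $(m,j)$ is a flow, $(U,G)$ is a subsolution, and equality holds in \eqref{cross} for these two pairs. We then call $m$ an \emph{equilibrium}.
\end{defn}

The name is justified by Lemma \ref{duality}. For every flow $(\tilde m,\tilde\jmath)$ it gives
\[
\int u(0^+)m_0\le\iint e^{-\lambda t}\,\tilde m\Big(\frac1\lambda\mathsf L(\tilde\jmath/\tilde m,x,m)+F(x,m(t))\Big),
\]
with equality for $(m,j)$. So the motion of the population is a best response to $m$.

On finite horizons, weak solutions for non-separable Hamiltonians are constructed by Achdou and Porretta \cite{AP} for $\nu>0$, and by Gomes and Ucer \cite{GU} for $\nu=0$. Our setting is different, so we include a proof of existence.

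\begin{prop}\label{exist}
For all $\lambda\ge1$ and $\nu\in[0,1]$, system \eqref{MFG} has a weak solution.
\end{prop}

\begin{proof}
In this proof constants may depend on $\lambda$ and $\|m_0\|_2$. Let $\nu_N=\nu+1/N$, and let $m_0^N$ be smooth probability densities converging to $m_0$ in $L^2$. Writing $\hat m_N=\min\{m_N,N\}$, consider on $Q_N$ the system
\[
\begin{cases}
-\partial_tU_N-\nu_N\Delta U_N+\lambda U_N+H(DU_N,x,\hat m_N)=\lambda F(x,m_N(t)), & U_N(\cdot,N)=0,\\
\partial_tm_N-\nu_N\Delta m_N+\dv j_N=0,\quad j_N=-m_ND_pH(DU_N,x,\hat m_N), & m_N(\cdot,0)=m_0^N .
\end{cases}
\]
It has a solution by Schauder's theorem. Indeed, for a frozen continuous density the nonlinearity is bounded by $C_N(1+|p|^2)$. The first equation then has a unique solution, bounded in every $W^{2,1}_q$ independently of the density, and the solution of the second is bounded in a H\"older space \cite[Chapters III--V]{LSU}. We extend all functions by zero for $t>N$.

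The maximum principle gives $U_N\ge-C$. By \eqref{growth}, $U_N$ satisfies \eqref{duhamel} with viscosity $\nu_N$ and $f=C(1+\hat m_N)$. Therefore
\[
\sup_t\|U_N(t)\|_1\le C,\qquad\|U_N(0)\|_2+\|U_N\|_{L^2_\lambda}\le C(1+\|\hat m_N\|_{L^2_\lambda}).
\]
Let $\ell_N$ be the value of $p\cdot D_pH-H$ at $(DU_N,x,\hat m_N)$. By duality,
\begin{equation}\label{enN}
\int U_N(0)m_0^N=\iint_{Q_N}e^{-\lambda t}m_N\big(\ell_N+\lambda F(x,m_N(t))\big).
\end{equation}
With \eqref{growth}, this bounds $m_N\hat m_N$ and $m_N|DU_N|^2$ in $L^1_\lambda$. Integrating the first equation against $e^{-\lambda t}$ bounds $DU_N$ in $L^2_\lambda$. Since $m_N-\hat m_N\le m_N\hat m_N/N$, both $m_N-\hat m_N$ and $j_N-J(DU_N,x,\hat m_N)$ tend to zero in $L^1_\lambda$. Moreover $J(DU_N,x,\hat m_N)$ is equi-integrable, by the Cauchy--Schwarz inequality.

Along a subsequence, $U_N\rightharpoonup U$ in $L^2_\lambda$, $U_N(0)\rightharpoonup U^0$ in $L^2$, and $\sd(m_N(t),m(t))\to0$ locally uniformly by \eqref{timereg}. We may also assume that $(DU_N,\hat m_N)$ generates a Young measure. Denote its variables by $(\pi,\mu)$ and its averages by $\langle\cdot\rangle$. We use the basic property that the lower limit of the integrals of $\Phi(x,t,DU_N,\hat m_N)$ is at least the integral of $\langle\Phi\rangle$, whenever $\Phi$ is continuous and the negative parts are equi-integrable \cite[Chapter 6]{Ped}. It shows that $m=\langle\mu\rangle$ and $DU=\langle\pi\rangle$, that $(m,\langle J\rangle)$ is a flow, and that $(U,\langle H\rangle-\lambda F)$ is a subsolution.

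For smooth $\varphi\ge0$ the first equation gives $\int U_N(t)\varphi\ge\int U_N(0)\varphi-C_\varphi t$, so $U^0\le U(0^+)$. By \eqref{enN} and Lemma \ref{duality},
\begin{equation}\label{sandwich}
\iint e^{-\lambda t}\big(\lambda mF-\langle\mu H+J\cdot\pi\rangle\big)\le\int U(0^+)m_0\le\iint e^{-\lambda t}\big(\lambda mF-\langle\mu\rangle\langle H\rangle-\langle J\rangle\cdot\langle\pi\rangle\big).
\end{equation}
The bracket on the left minus the bracket on the right is one half of the average of $\cD(\pi,\mu;\pi',\mu')$ over two independent copies of $(\pi,\mu)$. By Lemma \ref{mono}, equality holds throughout \eqref{sandwich}. In addition, for a.e. $(x,t)$ we have $\mu=m$ almost surely, and $\pi=DU$ almost surely if $m>0$. Hence $\langle J\rangle=J(DU,x,m)$. By convexity $\langle H\rangle\ge H(DU,x,m)$, with equality where $m>0$. So $(U/\lambda,m)$ is a weak solution.
\end{proof}

We turn to the limit equation. Let $\rho\in C([0,\infty);L^1)$ be a curve of probability densities, bounded on each $Q_T$, and put $A^0(x,t,k)=J(D_xF(x,\rho(t)),x,k)$. We often omit the arguments $(x,t)$, and $\dv_x$ denotes the divergence at fixed $k$. We call $\rho$ an \emph{entropy solution} of \eqref{CL} if it is a distributional solution and, for every $k\ge0$,
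\begin{equation}\label{kruzhkov}
\partial_t|\rho-k|+\dv\big[\sgn(\rho-k)(A^0(\rho)-A^0(k))\big]+\sgn(\rho-k)\dv_xA^0(k)\le0\quad\text{in }Q.
\end{equation}

Without \eqref{kruzhkov} there is no uniqueness. Suppose for instance that $n=1$ and that $A^0=A^0(k)$ is not affine on $[1-\theta,1+\theta]$. The square wave with values $1\pm\theta$, moving at the Rankine--Hugoniot speed, is a weak solution that violates \eqref{kruzhkov}. One can switch from it to the entropy solution at any time, which gives infinitely many weak solutions. For a nonlocal example see \cite[Section 5]{DFR}.

\begin{prop}\label{CLexist}
Let $\rho_0\in L^\infty\cap BV$ be a probability density. Then \eqref{CL} has an entropy solution with $\rho(0)=\rho_0$. Every such solution belongs to $L^\infty(0,T;BV)\cap{\rm Lip}([0,T];L^1)$ for all $T$.
\end{prop}

\begin{proof}
Let $\mu$ be a $\sd$-Lipschitz curve of probability measures, and consider the local conservation law with flux $J(D_xF(x,\mu(t)),x,k)$. We use the classical theory of \cite{Kr}; see also \cite{CMR} for the $BV$ estimate. For every bounded datum there is a unique entropy solution, and the evolution is an $L^1$ contraction. The flux and its $x$-divergence are $O(k)$, so the solution is nonnegative, has unit mass, and is bounded by $e^{Ct}\|\rho_0\|_\infty$. For $BV$ data it is bounded in $L^\infty(0,T;BV)\cap{\rm Lip}([0,T];L^1)$, uniformly in $\mu$ by (F1).

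This proves the second assertion. The solution is $\sd$-Lipschitz with a constant $C$ independent of $\mu$, and by compactness and uniqueness it depends continuously on $\mu$. The $C$-Lipschitz curves form a convex set, compact for locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

Uniqueness of the entropy solution will follow from Theorem \ref{select}. We now fix notation for a given weak solution $(u,m)$ of \eqref{MFG}. Let
\[
\bar F(t)=\lambda\int_0^\infty e^{-\lambda\tau}e^{\nu\tau\Delta}F(\cdot,m(t+\tau))\dd\tau,\qquad
\gamma(t)=1+\lambda\int_0^\infty e^{-\lambda\tau}\|j(t+\tau)\|_1\dd\tau .
\]
Then $\cL\bar F=-\lambda F(x,m(t))$ classically. By (F1) and \eqref{timereg}, $\|\bar F(t')-\bar F(t)\|_{C^4}\le L\int_t^{t'}\gamma$. Hence
\begin{equation}\label{Fbar}
\|\bar F(t)\|_{C^4}\le L,\qquad\|\partial_t\bar F(t)\|_{C^2}+\lambda\|\bar F(t)-F(\cdot,m(t))\|_{C^2}\le C\gamma(t).
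\end{equation}
We set
\[
w=\lambda u-\bar F,\qquad b=D\bar F,\qquad\cH=H(b+Dw,x,m).
\]
The pair $(w,\cH)$ is a subsolution with $c_0=c$ and $f=C(1+m)$. Testing \eqref{FP} with $e^{-\lambda t}\bar F$ shows that it gives equality in \eqref{cross}. So \eqref{strong} holds with $G=\cH$. For $k\ge0$ let
\[
h(x,t,k)=-H(b(x,t),x,k),\qquad A(x,t,k)=J(b(x,t),x,k).
\]
By the assumptions and \eqref{Fbar},
\begin{equation}\label{hA}
\begin{gathered}
|h(0)|\le C_o,\qquad c\le\partial_kh\le C,\qquad|D_xh|+|D^2_{(x,k)}h|\le C,\qquad|\partial_th|\le C\gamma,\\
A(0)=0,\qquad|\partial_kA|+|\partial_kD_xA|\le C,\qquad|j-A(m)|\le Cm|Dw| .
\end{gathered}
\end{equation}
The bounds on the derivatives of $A$ hold for $A^0$ too. Uniform convexity in $p$ gives
\begin{equation}\label{convex}
-m\cH-j\cdot Dw\ge m\,h(m)+c\,m|Dw|^2,\qquad\cH\ge-h(m)-C|Dw|+c|Dw|^2 .
\end{equation}

Our last preliminary results concern the value function on the occupied region $\{m>0\}$. Fix a smooth convex function $\Gamma$ that vanishes on $(-\infty,0]$, is positive elsewhere, and has $\Gamma'=1$ on $[1/\lambda,\infty)$. Since $z\Gamma'(z)\ge\Gamma(z)$,
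\begin{equation}\label{kato}
\cL\Gamma(z)\ge\Gamma'(z)\cL z\qquad\text{for smooth }z.
\end{equation}

\begin{lemma}\label{along}
Let $(m,j)$ be a flow and $z\in L^2_\lambda$. If $m\cL z_\delta+j\cdot Dz_\delta$ converges in $L^1_\lambda$ to a nonnegative function, then $z\le0$ a.e. on $\{m>0\}$.
\end{lemma}

\begin{proof}
By \eqref{FP} and \eqref{kato},
\[
\frac{\rm d}{{\rm d}t}\Big(e^{-\lambda t}\int m\Gamma(z_\delta)\Big)\ge e^{-\lambda t}\int\Gamma'(z_\delta)(m\cL z_\delta+j\cdot Dz_\delta).
\]
In the limit, $e^{-\lambda t}\int m\Gamma(z)$ is essentially nondecreasing. It is also nonnegative and integrable on $(0,\infty)$, so it vanishes.
\end{proof}

\begin{prop}\label{gradient}
Every weak solution satisfies, for all $t\ge0$,
\[
\int_t^{t+1/\lambda}\!\!\int\one_{\{m>0\}}|\lambda Du|^2\dd x\dd s\le\frac C\lambda .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{along} to $-w-C_o/\lambda$. By \eqref{strong} the relevant limit is $-m\cH-j\cdot Dw+C_om$, which is nonnegative by \eqref{convex} and \eqref{hA}. Therefore $z=w+(C_o+1)/\lambda$ satisfies $\Gamma'(z)=1$ a.e. on $\{m>0\}$. By \eqref{kato},
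\[
\cL\Gamma(z_\delta)\ge c\,\Gamma'(z_\delta)|Dw_\delta|^2-C(1+m_\delta).
\]
Integrate over $\T^n\times(t,\infty)$ against $e^{-\lambda(s-t)}$. The left-hand side gives $-\int\Gamma(z_\delta(t))\le0$. We conclude by Fatou's lemma, since $|\lambda Du|\le|Dw|+L$.
\end{proof}

\section{Main results}

We begin with uniqueness. It cannot be deduced from a Lipschitz bound on the optimal drift, uniform in $\lambda$, as in \cite{CC}, because the limit has shocks. We show instead that the non-monotone term in the Lasry--Lions identity is smaller than the monotone one by a factor $1/\lambda$.

\begin{thm}[Uniqueness]\label{uniq}
There is $\Lambda$, depending only on $n,C_o,L,\vartheta$, with the following property. If $\lambda\ge\Lambda$, $\nu\in[0,1]$, and $(u_1,m_1)$, $(u_2,m_2)$ are weak solutions of \eqref{MFG} with the same $m_0$, then $m_1=m_2$, and $u_1=u_2$ a.e. on $\{m_1>0\}$. If $F$ does not depend on $m$, this holds for all $\lambda\ge1$.
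\end{thm}

\begin{proof}
Let $U_i=\lambda u_i$ and $X(t)=\int\cD(DU_1,m_1;DU_2,m_2)\dd x$. Write \eqref{cross} for $U_1$ with $(m_2,j_2)$ and for $U_2$ with $(m_1,j_1)$. Add these, and subtract the two equalities of Definition \ref{weak}. All the terms are finite, and we find
\begin{equation}\label{LLid}
\begin{split}
\int_0^\infty e^{-\lambda t}X\dd t&\le-\lambda\iint e^{-\lambda t}\big(F(x,m_1(t))-F(x,m_2(t))\big)(m_1-m_2)\\
&\le\lambda L\int_0^\infty e^{-\lambda t}\sd(m_1(t),m_2(t))^2\dd t .
\end{split}
\end{equation}
Testing the difference of the two flows with $e^{\nu(t-s)\Delta}\varphi$ gives $\sd(m_1(t),m_2(t))\le\int_0^t\|j_1-j_2\|_1\dd s$. At a point where $m_1\ge m_2$, \eqref{growth} and (H1) give
\[
|j_1-j_2|\le C\big(1+\one_{\{m_1>0\}}|DU_1|\big)|m_1-m_2|+Cm_2|DU_1-DU_2|,
\]
and the symmetric bound holds where $m_2\ge m_1$. By Lemma \ref{mono} and the Cauchy--Schwarz inequality,
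\[
\|j_1-j_2\|_1^2\le C\,\theta X,\qquad\theta(t)=1+\sum_{i=1,2}\int\one_{\{m_i>0\}}|DU_i|^2\dd x .
\]
Summing Proposition \ref{gradient} over intervals of length $1/\lambda$, we get $\int_0^te^{\lambda s/2}\theta(s)\dd s\le Ce^{\lambda t/2}/\lambda$. Hence
\[
\sd(m_1(t),m_2(t))^2\le\frac C\lambda\,e^{\lambda t/2}\int_0^te^{-\lambda s/2}X(s)\dd s .
\]
Insert this in \eqref{LLid} and exchange the order of integration. The result is
\[
\int_0^\infty e^{-\lambda t}X\dd t\le\frac C\lambda\int_0^\infty e^{-\lambda t}X\dd t .
\]
So $X=0$ if $\lambda\ge\Lambda:=2C$. If $F$ does not depend on $m$, the first line of \eqref{LLid} already gives $X=0$. By Lemma \ref{mono}, $m_1=m_2$, and $DU_1=DU_2$ on $\{m_1>0\}$. Finally, by \eqref{strong}, Lemma \ref{along} applies to $\pm(U_1-U_2)$.
\end{proof}

We now prepare the selection theorem. Let $\beta(x,t,\cdot)$ be the inverse of $h(x,t,\cdot)$, extended by zero on $(-\infty,h(x,t,0)]$. The density announced in the introduction is
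\[
r=\beta(x,t,v),\qquad\text{where }v=\lambda w .
\]
Thus $r\ge0$ and $v\le h(r)$, with equality where $r>0$. Define
\[
\cE=-(v+\cH)(m-r)-(j-A(r))\cdot Dw .
\]
Comparing with \eqref{D}, we obtain
\begin{equation}\label{dissipation}
\cE=\cD(b+Dw,m;b,r)+m\,(h(r)-v)\ge c\big(|m-r|^2+(m+r)|Dw|^2\big).
\end{equation}

Computations are carried out on the regularized quantities
\[
r^\delta=\beta(x,t,v_\delta),\qquad\cE^\delta=-(v_\delta+\cL w_\delta)(m-r^\delta)-(j-A(r^\delta))\cdot Dw_\delta .
\]
Write $\cT=\partial_t+\nu\Delta$. Since $\cT v_\delta=\lambda(v_\delta+\cL w_\delta)$, we have
\begin{equation}\label{key}
(m-r^\delta)\,\cT v_\delta+(j-A(r^\delta))\cdot Dv_\delta=-\lambda\cE^\delta .
\end{equation}
The function $r^\delta$ is locally Lipschitz, and $r^\delta\to r$ a.e. and in $L^2_\lambda$. From $r^\delta\le C(1+(v_\delta)_+)$ and \eqref{duhamel} we get $\int r^\delta(t)\dd x\le C$ for all $t$.

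By \eqref{strong}, every term of $\cE^\delta$ converges in $L^1_\lambda$, except possibly $r^\delta\cL w_\delta$. For this term we have $r^\delta\cL w_\delta\ge r^\delta\cH_\delta\ge-Cr^\delta(1+m_\delta)$. The middle function converges a.e. to $r\cH$, and the last one converges in $L^1_\lambda$. Fatou's lemma therefore gives
\begin{equation}\label{fatou}
\liminf_{\delta\to0}\iint\psi^\delta\cE^\delta\ge\iint\psi\,\cE
\end{equation}
whenever $\psi^\delta\ge0$, $e^{\lambda t}\psi^\delta$ is bounded uniformly in $\delta$, and $\psi^\delta\to\psi$ a.e.

\begin{prop}\label{energy}
There is $\lambda_0$, depending only on $n,C_o,L,\vartheta$, such that for $\lambda\ge\lambda_0$ and $\nu\in[0,1]$ every weak solution satisfies
\[
\int_0^T\gamma^2\dd t+\iint_{Q_T}(m^2+r^2)+\lambda\iint_{Q_T}\big(|m-r|^2+(m+r)|Dw|^2\big)\le C_T .
\]
Here $C_T$ depends also on $T$ and on an upper bound for $\|m_0\|_2$.
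\end{prop}

\begin{proof}
Let $S(x,t,k)=\int_0^kh(x,t,\xi)\dd\xi$ and $B(x,t,v)=\max_{k\ge0}\{vk-S(x,t,k)\}$. The maximum is attained at $\beta$. So $B$ is $C^1$, with $\partial_vB=\beta$ and $|\partial_tB|\le C\gamma\beta$. Set $E=vm-B(v)$ and $E^\delta=v_\delta m-B(v_\delta)$. By \eqref{FP} and \eqref{key},
\[
\frac{\rm d}{{\rm d}t}\int E^\delta+\lambda\int\cE^\delta=\int A(r^\delta)\cdot Dv_\delta+\nu\int r^\delta\Delta v_\delta-\int(\partial_tB)(v_\delta).
\]
On $\{r^\delta>0\}$ we have $Dv_\delta=D_xh(r^\delta)+\partial_kh(r^\delta)Dr^\delta$. Elsewhere $A(r^\delta)=0$ and $Dr^\delta=0$ a.e. Hence, by \eqref{hA},
\begin{gather*}
\int A(r^\delta)\cdot Dv_\delta=\int\Big(A(r^\delta)\cdot D_xh(r^\delta)-\int_0^{r^\delta}\dv_x(A\,\partial_kh)\dd k\Big)\le C+C\int(r^\delta)^2,\\
\nu\int r^\delta\Delta v_\delta\le\nu\int\big(C|Dr^\delta|-c|Dr^\delta|^2\big)\le C .
\end{gather*}
Since $\gamma\ge1$ and $\int r^\delta\le C$, it follows that
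\begin{equation}\label{diffineq}
\frac{\rm d}{{\rm d}t}\int E^\delta+\lambda\int\cE^\delta\le C\int(r^\delta)^2+C\gamma .
\end{equation}
At $t=0$, the definition of $B$ gives $E^\delta\le S(m_0)\le C(1+m_0^2)$, whatever the value of $v_\delta(0)$.

Since $\gamma$ depends on the future, we integrate \eqref{diffineq} over all times with a weight. Let $K\ge1$ be chosen below and $\lambda\ge\lambda_0:=2K$. Set
\[
\alpha=K\text{ on }(0,T),\qquad\alpha=\lambda\text{ on }(T,\infty),\qquad\omega(t)=\exp\Big(-\int_0^t\alpha\Big).
\]
Multiply \eqref{diffineq} by $\omega$ and integrate. The boundary term at infinity vanishes along a sequence of times, because $E^\delta\in L^1_\lambda$. Letting $\delta\to0$ with \eqref{fatou},
\begin{equation}\label{weighted}
\iint\omega\big[\alpha(E+\cE)+(\lambda-\alpha)\cE\big]\le C\|m_0\|_2^2+C\iint\omega r^2+C\int_0^\infty\omega\gamma\dd t .
\end{equation}
The term $vm$ cancels in $E+\cE$, and $vr-B(v)=S(r)$. By \eqref{convex} and the uniform convexity of $S$,
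\begin{align*}
E+\cE&=S(r)+(-m\cH-j\cdot Dw)+(r\cH+A(r)\cdot Dw)\\
&\ge S(r)+h(m)(m-r)+c\,m|Dw|^2-Cr\\
&\ge S(m)+c(m-r)^2+c\,m|Dw|^2-Cr\ \ge\ c\big(m^2+r^2+m|Dw|^2\big)-C .
\end{align*}
Choose $K$ so large that the term $C\iint\omega r^2$ in \eqref{weighted} is absorbed by the left-hand side. Since $\int_0^\infty\alpha\omega=1$, we get
\begin{equation}\label{absorbed}
\iint\omega\big(m^2+r^2+m|Dw|^2\big)+\lambda\iint_{Q_T}\omega\,\cE\le C\|m_0\|_2^2+C\Big(\int_0^\infty\omega\gamma^2\dd t\Big)^{1/2}.
\end{equation}
For $\tau\ge0$ we have $\omega(t)^{1/2}\le e^{\lambda\tau/2}\omega(t+\tau)^{1/2}$. Also $\|j\|_1^2\le C+C\int m|Dw|^2$. Young's convolution inequality with the kernel $\lambda e^{-\lambda\tau/2}$ then gives
\[
\int_0^\infty\omega\gamma^2\dd t\le C+C\iint\omega\,m|Dw|^2<\infty .
\]
So the last term of \eqref{absorbed} can be absorbed too. We conclude by \eqref{dissipation}, as $\omega\ge e^{-KT}$ on $(0,T)$.
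\end{proof}

In view of \eqref{Fbar}, this already gives $\iint_{Q_T}m|\lambda Du-D_xF(x,m(t))|^2\le C_T/\lambda$, an integral counterpart of the estimate on the controls in \cite{CC}. The main step is the next one, which produces the entropy inequalities. Set
\begin{equation}\label{eps}
\eps=\lambda^{-1/4}+\nu^{1/3}+\min\{\lambda\nu,(\lambda\nu)^{-1}\}^{1/5},\qquad\sigma=\eps^2,
\end{equation}
where the minimum is $0$ if $\nu=0$. Let $\eta$ be a smooth convex approximation of the positive part, such that $\eta=0$ on $(-\infty,0]$, $\eta''$ has compact support in $(0,\sigma)$ and integral one, $\eta''\le C/\sigma$, and $|\eta'''|\le C/\sigma^2$.

\begin{prop}\label{entropy}
Let $T,M>0$, $\lambda\ge\lambda_0$ and $\eps\le1$, and let $(u,m)$ be a weak solution. Put $z=r$ if $\lambda\nu\le1$, and $z=m$ otherwise. There are functions $R_0,R_1,R_2\ge0$ with
\begin{equation}\label{Ri}
\|z-m\|_{L^1(Q_T)}\le C\eps^2,\qquad\|R_i\|_{L^1(Q_T)}\le C\eps^{i+1},
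\end{equation}
such that for all $k\in[0,M]$ and all $0\le\phi\in C_c^\infty(\T^n\times[0,T))$
\begin{multline}\label{approx}
\int(m_0-k)_+\phi(\cdot,0)+\iint(z-k)_+\partial_t\phi+\one_{\{z>k\}}(A(z)-A(k))\cdot D\phi-\eta'(z-k)\dv_xA(k)\,\phi\\
\ge-\iint R_0\phi+R_1|D_{(x,t)}\phi|+R_2|\Delta\phi| .
\end{multline}
Here $C$ depends also on $T$, $M$ and an upper bound for $\|m_0\|_2$.
\end{prop}

\begin{proof}
The bound on $z-m$ follows from Proposition \ref{energy}. Write $\eta_k=\eta(\cdot-k)$ and, for $\xi\ge0$,
\[
Y(x,t,\xi)=\int_0^\xi\eta_k''(\xi')A(x,t,\xi')\dd\xi',\qquad\Sigma=\dv_xY .
\]
By \eqref{hA},
\begin{equation}\label{sigmaerr}
|\eta_k(\xi)-(\xi-k)_+|+\big|\eta_k'(\xi)A(\xi)-Y(\xi)-\one_{\{\xi>k\}}(A(\xi)-A(k))\big|+|\Sigma(\xi)-\eta_k'(\xi)\dv_xA(k)|\le C\sigma .
\end{equation}

\emph{Case $\lambda\nu\le1$.} Here $\lambda\nu\le\eps^5$. Let
\[
\Phi=\eta_k'(r^\delta),\qquad\Psi=\eta_k(r^\delta)-r^\delta\eta_k'(r^\delta).
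\]
These functions and $Y(r^\delta)$ vanish near $\{r^\delta=0\}$. On $\{r^\delta>0\}$ the relation $h(r^\delta)=v_\delta$ shows that $\partial_tr^\delta$ and $D^2r^\delta$ are continuous. So $\Phi\phi$ is admissible in \eqref{FP}. To the resulting identity we add
\[
\int(\Psi\phi)(\cdot,0)+\iint\cT(\Psi\phi)=0\qquad\text{and}\qquad-\iint\dv(Y(r^\delta)\phi)=0 .
\]
With $\eta_k$, $Y$, $\Sigma$ and their derivatives evaluated at $r^\delta$, this gives
\begin{equation}\label{identity}
0=\int\big((m_0\Phi+\Psi)\phi\big)(\cdot,0)+\iint(m\Phi+\Psi)\cT\phi+\big(\Phi j-Y+2\nu\eta_k''(m-r^\delta)Dr^\delta\big)\cdot D\phi+(\Xi-\Sigma)\phi,
\end{equation}
where
\[
\Xi=\eta_k''\,\big[(m-r^\delta)\cT r^\delta+(j-A(r^\delta))\cdot Dr^\delta\big]+\nu\big[(m-r^\delta)\eta_k'''-\eta_k''\big]|Dr^\delta|^2 .
\]
Note that $m\Phi+\Psi=\eta_k(r^\delta)+\eta_k'(r^\delta)(m-r^\delta)$. By convexity, at $t=0$ it is at most $(m_0-k)_+$.

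Differentiating $h(r^\delta)=v_\delta$ and using \eqref{hA}, we find on $\{r^\delta>0\}$
\[
|\partial_kh\,Dr^\delta-Dv_\delta|\le C,\qquad|Dr^\delta|\le C(1+\lambda|Dw_\delta|),\qquad|\partial_kh\,\cT r^\delta-\cT v_\delta|\le C\gamma+C\nu|Dr^\delta|^2 .
\]
Moreover $\Xi=0$ where $r^\delta\ge M+1$. So \eqref{key} yields
\[
\Xi\le\frac{\eta_k''}{\partial_kh}\Big[-\lambda\cE^\delta+C\gamma|m-r^\delta|+C|j-A(r^\delta)|\Big]+\frac{C\nu}{\sigma^2}\big(m+\min\{r^\delta,M+1\}\big)\big(1+\lambda^2|Dw_\delta|^2\big).
\]
Since $\lambda\nu\le\sigma$, we also have $2\nu\eta_k''\,|m-r^\delta|\,|Dr^\delta|\le C|m-r^\delta|(1+|Dw_\delta|)$.

Insert these bounds in \eqref{identity} and let $\delta\to0$. We use \eqref{fatou} for the term containing $\cE^\delta$. All the other terms converge, the one with $m|Dw_\delta|^2$ by \eqref{strong}. In the limit, \eqref{dissipation} and the bound $|j-A(r)|\le C(m|Dw|+|m-r|)$ give
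\[
-\lambda\cE+C\gamma|m-r|+C|j-A(r)|\le\frac C\lambda(\gamma^2+m).
\]
Together with \eqref{sigmaerr}, this proves \eqref{approx} with
\begin{gather*}
R_0=C\Big(\sigma+\frac{\gamma^2+m}{\lambda\sigma}+\frac\nu{\sigma^2}(m+r)(1+\lambda^2|Dw|^2)\Big),\\
R_1=C\big(\sigma+|m-r|+(m+r)|Dw|\big),\qquad R_2=C\nu(m+r).
\end{gather*}
By Proposition \ref{energy}, their norms are bounded by constants times $\sigma+(\lambda\sigma)^{-1}+\lambda\nu\sigma^{-2}$, $\sigma+\lambda^{-1/2}$ and $\nu$, respectively. This gives \eqref{Ri}.

\emph{Case $\lambda\nu>1$.} Here $(\lambda\nu)^{-1}\le\eps^5$. Let $\tilde m,\tilde\jmath$ be mollifications of $m,j$ in the space variable only. With $\eta_k,Y,\Sigma,A$ evaluated at $\tilde m$, the chain rule gives
\[
\partial_t\eta_k-\nu\Delta\eta_k+\dv(\eta_k'\,\tilde\jmath-Y)+\Sigma=\eta_k''\,\big[(\tilde\jmath-A)\cdot D\tilde m-\nu|D\tilde m|^2\big]\le\frac{\eta_k''}{4\nu}\,|\tilde\jmath-A|^2 .
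\]
We have $\tilde m\le M+1$ where $\eta_k''\ne0$, and $|\tilde\jmath|^2/\tilde m$ is at most the mollification of $|j|^2/m$. So the right-hand side is equi-integrable on $Q_T$. As the mollification is removed, it converges in $L^1$ to
\[
\frac{\eta_k''(m)}{4\nu}\,|j-A(m)|^2\le\frac C{\nu\sigma}\,m|Dw|^2 .
\]
By \eqref{sigmaerr} we obtain \eqref{approx} with $R_0=C\sigma+C(\nu\sigma)^{-1}m|Dw|^2$, $R_1=C(\sigma+m|Dw|)$ and $R_2=\nu m$. Again \eqref{Ri} follows from Proposition \ref{energy}.
\end{proof}

We can now prove the main result. No regularity is required of the equilibrium beyond Definition \ref{weak}.

\begin{thm}[Selection]\label{select}
Let $\rho$ be an entropy solution of \eqref{CL} with datum $\rho_0\in L^\infty\cap BV$, and let $T>0$. For all $\lambda\ge1$ and $\nu\in[0,1]$, every weak solution $(u,m)$ of \eqref{MFG} satisfies
\[
\int_0^T\|m(t)-\rho(t)\|_1\dd t\le C\Big(\|m_0-\rho_0\|_1+\lambda^{-1/4}+\nu^{1/3}+\min\{\lambda\nu,(\lambda\nu)^{-1}\}^{1/5}\Big).
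\]
The constant $C$ depends only on $H,F,T,\rho_0$ and an upper bound for $\|m_0\|_2$. In particular, the entropy solution is unique.
\end{thm}

\begin{proof}
Constants now have the dependence in the statement. We may assume $\lambda\ge\lambda_0$ and $\eps<1/2$, since $\|m-\rho\|_1\le2$. We use Proposition \ref{entropy} on $Q_{T+1}$, with $M=\|\rho\|_{L^\infty(Q_{T+2})}$.

We first write the matching inequality for $\rho$, in the variables $(y,s)$. Subtracting the equation from \eqref{kruzhkov}, we get for a.e. $k>0$
\[
\partial_s(k-\rho)_++\dv\big[\one_{\{k>\rho\}}(A^0(k)-A^0(\rho))\big]-\one_{\{k>\rho\}}\dv_yA^0(k)\le0 .
\]
Given a number $\xi\ge0$, multiply by $\eta''(\xi-k)$ and integrate in $k$. Using $|\partial_kA^0|+|\partial_kD_yA^0|\le C$, we obtain for $0\le\phi\in C_c^\infty(Q)$
\begin{multline}\label{rhoineq}
\iint(\xi-\rho)_+\partial_s\phi+\one_{\{\xi>\rho\}}(A^0(\xi)-A^0(\rho))\cdot D_y\phi+\eta'(\xi-\rho)\dv_yA^0(\xi)\,\phi\\
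\ge-C\sigma\iint\big(\phi+|D_{(y,s)}\phi|\big).
\end{multline}

Let $0\le\psi\in C_c^\infty([0,T+1))$ and $\phi(x,t,y,s)=\psi(t)\zeta_\eps(y-x,s-t)$. Take $k=\rho(y,s)$ in \eqref{approx} and integrate in $(y,s)$. Take $\xi=z(x,t)$ in \eqref{rhoineq} and integrate in $(x,t)$. Add the results, using $D_y\phi=-D_x\phi$ and $\partial_t\phi+\partial_s\phi=\psi'\zeta_\eps$. Each derivative of $\zeta_\eps$ costs a factor $1/\eps$, so by \eqref{Ri} the errors add up to at most $C\|\psi\|_{C^1}\eps$. By Proposition \ref{CLexist} and the equality of the masses, the initial term is at most $\psi(0)(\frac12\|m_0-\rho_0\|_1+C\eps)$. Writing $z=z(x,t)$ and $\rho=\rho(y,s)$, we arrive at
\begin{multline}\label{doubled}
-\int_0^\infty\psi'I\dd t\le\frac{\psi(0)}2\|m_0-\rho_0\|_1+C\|\psi\|_{C^1}\eps-\int_{Q\times Q}\Theta(y,\rho)\cdot D_y\phi\\
+\int_{Q\times Q}\eta'(z-\rho)\big(\dv_yA^0(y,s,z)-\dv_xA(x,t,\rho)\big)\phi,
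\end{multline}
where
\begin{gather*}
I(t)=\int_{\T^n\times Q}\zeta_\eps(y-x,s-t)\,(z-\rho)_+\dd x\dd y\dd s,\\
\Theta(y,k)=\one_{\{z>k\}}\int_k^z\big(\partial_kA(x,t,\xi)-\partial_kA^0(y,s,\xi)\big)\dd\xi .
\end{gather*}

Let $d(t)=\|b(t)-D_xF(\cdot,\rho(t))\|_{C^1}$. The field $D_xF(\cdot,\rho(t))$ is bounded and Lipschitz in time with values in $C^3$, and $J$ is smooth. Hence, for $|x-y|\le\eps$, $|t-s|\le\eps$ and $k\in[0,M]$,
\[
|\partial_kA(x,t,k)-\partial_kA^0(y,s,k)|+|\dv_xA(x,t,k)-\dv_yA^0(y,s,k)|\le C(\eps+d(t)).
\]
So the last integrand in \eqref{doubled} is at most $C\big((z-\rho)_++\eps+d(t)\big)\phi$. In the same range, $|\partial_k\Theta|\le C(\eps+d(t))$ and $|D_y\Theta|\le C(z-k)_+$. We integrate by parts in $y$, first with $\rho(s)$ replaced by its mollifications, and obtain
\[
\Big|\int\Theta(y,\rho(y,s))\cdot D_y\phi\dd y\Big|\le C\int(z-\rho)_+\phi\dd y+C(\eps+d(t))\int\phi\dd|D\rho(s)|(y).
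\]
The integral of $\phi$ in $x$ does not depend on $y$, and $|D\rho(s)|(\T^n)\le C$. Therefore the two integrals over $Q\times Q$ in \eqref{doubled} contribute at most $C\int_0^\infty\psi\,(I+\eps+d)\dd t$.

By Proposition \ref{CLexist}, \eqref{Fbar} and (F1),
\[
\Big|I(t)-\frac12\|m(t)-\rho(t)\|_1\Big|\le\|z(t)-m(t)\|_1+C\eps,\qquad d(t)\le\frac{C\gamma(t)}\lambda+C\|m(t)-\rho(t)\|_1 .
\]
With \eqref{Ri} and Proposition \ref{energy}, we conclude that for some $C_1$ independent of $\psi$
\begin{equation}\label{final}
\int_0^\infty(-\psi'-C_1\psi)\,\|m(t)-\rho(t)\|_1\dd t\le\psi(0)\|m_0-\rho_0\|_1+C\|\psi\|_{C^1}\eps .
\end{equation}
Take $\psi=e^{-(C_1+1)t}\chi(t)$, where $\chi$ is a nonincreasing cut-off equal to $1$ on $[0,T]$. Then $-\psi'-C_1\psi\ge\psi$, and the estimate follows.

For the last assertion, let $\nu=0$ and $m_0=\rho_0$. The equilibria given by Proposition \ref{exist} converge to every entropy solution with datum $\rho_0$.
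\end{proof}

\begin{rem}[Bounded data]
If $F$ does not depend on $m$, then $d\le C\gamma/\lambda$, and the constant $C_1$ in \eqref{final} does not depend on $\rho_0$. We can then approximate $\rho_0$ by $BV$ densities and use the $L^1$ contraction property of entropy solutions. It follows that $m\to\rho$ in $L^1(Q_T)$ as $\eps\to0$ for every $m_0=\rho_0\in L^\infty$.
\end{rem}

Finally, we show that the constant $4$ in (H3) cannot be increased. For the Hamiltonians \eqref{cong}, the critical congestion exponent for the selection is therefore $a=2$. As in Theorem \ref{select}, the initial data are allowed to depend on $\lambda$, provided that they stay bounded and converge in $L^1$.

\begin{thm}[Sharpness]\label{sharp}
Let $\vartheta>4$, $n=1$, $\nu=0$ and $F=0$. There is a Hamiltonian of the form \eqref{cong} that satisfies (H1), (H2) and the inequalities of (H3) with this $\vartheta$, and has the following property. For all large $\lambda$ there is a weak solution $(u_\lambda,m_\lambda)$ of \eqref{MFG}, with $u_\lambda$ Lipschitz and $m_\lambda$ between two positive constants independent of $\lambda$, such that
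\[
\sup_{t\ge0}\|m_\lambda(t)-\rho(t)\|_1\to0 .
\]
The limit $\rho$ is a distributional solution of \eqref{CL} with $BV$ initial datum, and it is not an entropy solution.
\end{thm}

\begin{proof}
Let $a=\vartheta/2>2$ and
\[
H(p,m)=\frac{(p-1)^2}{2g(m)}-\kappa m,\qquad\log g(m)=a\,\chi(\log m).
\]
Here $\chi$ is smooth, $0\le\chi'\le1$, $\chi'$ has compact support, and $g(m)=m^a$ on a compact interval $I\subset(0,\infty)$. We choose $I$ and $\kappa>0$ below. Since $0\le mg'\le ag$, the assertions on $H$ follow from Remark \ref{examples}. On $I$ the flux of \eqref{CL} is $k^{1-a}$, which is strictly convex.

We look for travelling waves
\[
\lambda^2u_\lambda=v(\xi),\qquad m_\lambda=\mu(\xi),\qquad\xi=\lambda(x-st),
\]
with $v$ Lipschitz, $\mu$ taking values in $I$, and both $\lambda$-periodic. The Hamilton--Jacobi equation becomes $sv'+v+H(v',\mu)=0$. The continuity equation holds if $\mu^{1-a}(1-v')=s\mu+q$ for a constant $q$. Together, these two relations are equivalent to
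\begin{equation}\label{tw}
v'=\Pi(\mu):=\mu^{a-1}\big(\mu^{1-a}-s\mu-q\big),\qquad v=W_\kappa(\mu):=-s+\frac12\big(s^2\mu^a-q^2\mu^{a-2}\big)+\kappa\mu .
\end{equation}
If \eqref{tw} holds a.e. and $\mu$ has mean one, we have a weak solution. Indeed $m_\lambda$ and $j$ are bounded, so \eqref{FP} can be tested with the Lipschitz function $e^{-\lambda t}u_\lambda$, and this gives equality in \eqref{cross}.

Let $m_\pm=1\pm\theta$ with $\theta>0$ small, and let $s\mu+q$ be the line that meets the graph of $\mu^{1-a}$ at $m_\pm$. By strict convexity, $\Pi>0$ on $(0,m_-)$ and $\Pi<0$ on $(m_-,m_+)$, and the zeros $m_\pm$ are simple. We have
\[
W_0'(\mu)=\frac12\mu^{a-3}\big(as^2\mu^2-(a-2)q^2\big).
\]
So $W_0'$ is negative on $(0,\mu_*)$ and positive on $(\mu_*,\infty)$, where $\mu_*^2=(a-2)q^2/(as^2)$. The decreasing branch exists because $a>2$. As $\theta\to0$ we have $s\to1-a$, $q\to a$ and $\mu_*^2\to a(a-2)/(a-1)^2<1$. Fix $\theta$ so that $\mu_*<m_-$. Then
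\[
W_0(\mu_*)<W_0(m_-)<W_0(m_+)=-\tfrac12m_+^{-a}<0<-s=W_0(0^+).
\]
Hence there is a compact interval $I_0\subset(0,\mu_*)$ such that $W_0([m_-,m_+])$ lies in the interior of $W_0(I_0)$. Choose $I\supset I_0\cup[m_-,m_+]$. Choose $\kappa>0$ so small that $W=W_\kappa$ satisfies the same inclusion, with $W'<0$ on $I_0$ and $W'>0$ on $[m_-,m_+]$.

Let $\bar\mu$ solve $\bar\mu'=\Pi(\bar\mu)/W'(\bar\mu)$ with $\bar\mu(0)=1$. It decreases from $m_+$ at $-\infty$ to $m_-$ at $+\infty$, and approaches these limits exponentially. Given $\ell_1,\ell_2>0$, set $\mu=\bar\mu$ and $v=W(\bar\mu)$ on $[-\ell_1,\ell_2]$. For $\xi>\ell_2$, continue $v$ by solving
\[
v'=\Pi(\mu),\qquad\mu=(W|_{I_0})^{-1}(v).
\]
Thus $\mu$ jumps into $I_0$, while $v$ stays continuous and now increases at a rate of at least $\min_{I_0}\Pi>0$. It returns to the value $v(-\ell_1)$ after a length $\tau(\ell_1,\ell_2)$. The function $\tau$ is bounded, continuous and increasing in $\ell_2$. Extending periodically, we obtain a solution of \eqref{tw} with period $\ell_1+\ell_2+\tau$.

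For large $\lambda$ and $\ell_1\in[\lambda/4,3\lambda/4]$, there is a unique $\ell_2$ for which the period equals $\lambda$, and it depends continuously on $\ell_1$. The mean of $\mu$ is then $1+\theta(2\ell_1/\lambda-1)+O(1/\lambda)$, uniformly in $\ell_1$. By continuity it equals $1$ for some $\ell_1=\lambda/2+O(1)$. With this choice $\sup_t\|m_\lambda(t)-\rho(t)\|_1=O(1/\lambda)$, where
\[
\rho(x,t)=m_+\ \text{ if }x-st\in(-\tfrac12,0),\qquad\rho(x,t)=m_-\ \text{ if }x-st\in(0,\tfrac12)\qquad\pmod 1 .
\]
Both jumps of $\rho$ satisfy the Rankine--Hugoniot condition. The jump at $x-st=\frac12$ is increasing and the flux is strictly convex, so \eqref{kruzhkov} fails for $k\in(m_-,m_+)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Y. Achdou and A. Porretta, Mean field games with congestion, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 443--480.

\bibitem{BC} M. Bardi and P. Cardaliaguet, Convergence of some mean field games systems to aggregation and flocking models, \emph{Nonlinear Anal.} 204 (2021), 112199.

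\bibitem{BLL} C. Bertucci, J.-M. Lasry and P.-L. Lions, Some remarks on mean field games, \emph{Comm. Partial Differential Equations} 44 (2019), 205--227.

\bibitem{BP} F. Bouchut and B. Perthame, Kru\v zkov's estimates for scalar conservation laws revisited, \emph{Trans. Amer. Math. Soc.} 350 (1998), 2847--2870.

\bibitem{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta and D. Tonon, Second order mean field games with degenerate diffusion and local coupling, \emph{NoDEA} 22 (2015), 1287--1317.

\bibitem{CLL} G.-Q. Chen, C. D. Levermore and T.-P. Liu, Hyperbolic conservation laws with stiff relaxation terms and entropy, \emph{Comm. Pure Appl. Math.} 47 (1994), 787--830.

\bibitem{CC} M. Cirant and E. Continelli, Uniqueness of solutions to MFG systems with large discount, arXiv preprint, October 2025.

\bibitem{CMR} R. M. Colombo, M. Mercier and M. D. Rosini, Stability and total variation estimates on general scalar balance laws, \emph{Commun. Math. Sci.} 7 (2009), 37--65.

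\bibitem{CDLM} E. Continelli, N. De Bernardi, H. J. Lam and A. R. M\'esz\'aros, On monotonicity in mean field games induced by discount factor transformations, arXiv:2611.13939.

\bibitem{DHL} P. Degond, M. Herty and J.-G. Liu, Meanfield games and model predictive control, \emph{Commun. Math. Sci.} 15 (2017), 1403--1422.

\bibitem{DFT} F. Delarue and R. Foguen Tchuendom, Selection of equilibria in a linear quadratic mean-field game, \emph{Stochastic Process. Appl.} 130 (2020), 1000--1040.

\bibitem{DFR} M. Di Francesco, S. Fagioli and E. Radici, Deterministic particle approximation for nonlocal transport equations with nonlinear mobility, \emph{J. Differential Equations} 266 (2019), 2830--2868.

\bibitem{GO} N. Gigli and F. Otto, Entropic Burgers' equation via a minimizing movement scheme based on the Wasserstein metric, \emph{Calc. Var. Partial Differential Equations} 47 (2013), 181--206.

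\bibitem{GU} D. Gomes and M. Ucer, Existence and structure for first-order time-dependent mean-field games with local couplings, arXiv:2606.28378.

\bibitem{GMR} J. Graber, E. Matter and K. Rosengartner, Some remarks on the asymptotic behavior of mean field games of controls, arXiv:2611.00490.

\bibitem{HDDC} K. Huang, X. Di, Q. Du and X. Chen, A game-theoretic framework for autonomous vehicles velocity control: bridging microscopic differential games and macroscopic mean field games, \emph{Discrete Contin. Dyn. Syst. Ser. B} 25 (2020), 4869--4903.

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006), 221--251.

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.

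\bibitem{Ku} N. N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, \emph{USSR Comput. Math. Math. Phys.} 16 (1976), no. 6, 105--119.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

\bibitem{Lions} P.-L. Lions, Lectures on mean field games, Coll\`ege de France, 2006--2012.

\bibitem{Ped} P. Pedregal, \emph{Parametrized Measures and Variational Principles}, Birkh\"auser, Basel, 1997.

\end{thebibliography}

\end{document}
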